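# Maximum Efficiency of Brownian Motors with Bounded Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how efficient an isothermal, overdamped Brownian motor can be if the amplitude of its potential never exceeds $\Delta$ in units of $k_BT$. Over all driving protocols, at any speed, the supremum of the efficiency is exactly $\tanh^2(\Delta/4)$. For random switching between two potentials, the smallest loss $1-\eta$ is of order $\Delta^{1/6}e^{-\Delta/3}$. For one potential switched on and off, it is of order $\Delta^{1/6}e^{-\Delta/6}$. Thus even the on-off ratchet can come exponentially close to unit efficiency.

---

A Brownian particle in a periodic potential that changes in time can climb against a load [1–3]. Parrondo, Blanco, Cao and Brito [4] compared the efficiencies of several such motors. For a sawtooth potential switched on and off at random, they obtained about 5% at best. For slowly driven *reversible ratchets* [5], they derived a formula for the maximum efficiency and gave an example in which it tends to one as the potential grows.

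Higher efficiencies were later found for flashing ratchets with position-dependent rates [6]. Makhnovskii, Rozenbaum and coworkers [7–9] showed that two potentials shifted by half a period can approach unit efficiency when a high barrier blocks the backward motion. More recent studies optimize given families of potentials or protocols numerically [10,11]. General bounds are also known, but they involve the motor's own velocity or diffusivity [12,13]. To our knowledge, the best efficiency available with a potential of given strength has not been determined, and no on-off ratchet with uniform rates has been shown to approach unit efficiency.

This letter addresses both questions. We require only that $\max_xV-\min_xV\le\Delta$ at all times, and take the supremum of the efficiency over shapes, spatial periods, loads and driving. The results are

$$\text{two potentials, uniform random switching:}\quad 1-\eta_{\sup}\asymp\Delta^{1/6}e^{-\Delta/3},\tag{1}$$

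$$\text{the same, with one potential flat:}\quad 1-\eta_{\sup}\asymp\Delta^{1/6}e^{-\Delta/6},\tag{2}$$

$$\text{arbitrary driving:}\quad \eta_{\sup}=\tanh^2(\Delta/4).\tag{3}$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants as $\Delta\to\infty$. Equation (3) holds for every $\Delta>0$. In each case we prove a bound for the whole class, without assuming slow driving or weak load, and construct motors that match it.

### Randomly flashing ratchets

We set $k_BT$ and the diffusion coefficient equal to one. The rescaling $x\to Fx$, $t\to F^2t$ makes the load $F$ equal to one and changes neither amplitude nor efficiency. The spatial period $L$ remains arbitrary. Potentials are continuous and piecewise smooth. Additive constants are irrelevant, so we assume $0\le V\le\Delta$.

Let the particle feel $V_A$ or $V_B$, and let it leave state $i$ at a rate $\omega_i>0$ independent of position. Put $a_i=\omega_i\rho_i$. The stationary densities are positive and are fixed, up to a normalization that plays no role, by

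$$j_i=-(V_i'+1)\rho_i-\rho_i',\qquad j_B'=-j_A'=a_A-a_B .\tag{4}$$

The total current $J=j_A+j_B$ is constant, and $J>0$ for a motor. As in [4,14], $\eta=E_{out}/E_{in}$, with

$$E_{out}=JL,\qquad E_{in}=\int_0^L(V_B-V_A)(a_A-a_B)\,dx .$$

The functions $U_i=\rho_ie^{V_i}$ are continuously differentiable and satisfy

$$(\ln U_i)'=-1-\frac{j_i}{\rho_i},\qquad e^{-\Delta}U_i\le\rho_i\le U_i,\qquad\int_0^L\frac{j_i}{\rho_i}\,dx=-L,\tag{5}$$

where the last relation follows from periodicity.

Integration by parts gives $E_{in}=-\sum_i\int V_i'j_i\,dx$. Eliminating $V_i'$ with (4) and integrating by parts again, we obtain

$$E_{in}-E_{out}=\int_0^Lq\,dx,\qquad q=\frac{j_A^2}{\rho_A}+\frac{j_B^2}{\rho_B}+(a_A-a_B)\ln\frac{a_A}{a_B}>0 .\tag{6}$$

We work with $\ell=1/\eta-1$, which is asymptotic to $1-\eta$ when small. The spatial mean of $q$ is $\lambda=\ell J$, so

$$\Phi(x)=\int_0^x(q/\lambda-1)\,dx'$$

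is periodic. Since $\ln(a/b)\ge(a-b)/a$, we also have

$$q\ge\frac{j_B^2}{\rho_B}+\frac{(j_B')^2}{a_A}\qquad\text{wherever } j_B'>0.\tag{7}$$

By (5), the current in each state runs backwards somewhere. Our lower bounds on $\ell$ compare the cost of such a point with the cost of carrying the current up to it.

Call a point a *gate* if $v=-j_A/\rho_A$ satisfies $q\le2\lambda v$ there. At a gate, $j_A<0$ and hence $j_B>J$. Moreover, $\rho_A(q-\rho_Av^2)\le2\lambda\rho_Av-(\rho_Av)^2\le\lambda^2$. Therefore

$$\rho_A\left[\frac{J^2}{\rho_B}+(a_A-a_B)\ln\frac{a_A}{a_B}\right]\le\ell^2J^2,\qquad\text{and in particular}\quad\frac{\rho_A}{\rho_B}\le\ell^2 .\tag{8}$$

Given a gate, we place the origin there and write

$$U=U_A(0),\qquad S(y)=\frac1\lambda\int_{-y}^0q\,dx,\qquad\text{so that}\quad\Phi(-y)-\Phi(0)=y-S(y).$$

Let $Y$ be the smallest $y>0$ with $j_B(-y)=J/2$. It exists because $j_B$ is negative somewhere. On $[-Y,0]$ we have $j_B\ge J/2$.

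To find a suitable gate, maximize $\ln(U_i/\omega_i)-\Phi/2$ over both $x$ and $i$. Label the states so that the maximum occurs for $i=A$. The derivative vanishes there, which gives $v=(q/\lambda+1)/2$, so the point is a gate. With $K=\omega_B/\omega_A$, maximality says that for $y\ge0$

$$U_A(-y)\le Ue^{[y-S(y)]/2},\qquad U_B(-y)\le KUe^{[y-S(y)]/2}.\tag{9}$$

We draw two estimates from (9). First, $j_B$ grows by more than $J/2$ across $[-Y,0]$. By (7), (9) and the Cauchy–Schwarz inequality,

$$\frac{J^2}{4}\le\left(\int_{-Y}^0\sqrt{qa_A}\,dx\right)^2\le\lambda\omega_AU\int_0^YS'e^{-S/2}dy\int_0^Ye^{y/2}dy\le4\lambda\omega_AU\,(e^{Y/2}-1).\tag{10}$$

Second, $(\ln U_B)'\le-1$ on this interval. Thus, for $0\le y\le Y$,

$$\rho_B(-y)\le U_B(-Y)e^{y-Y}\le KUe^{-S(Y)/2}e^{y-Y/2}.$$

Insert this in $\lambda S(Y)\ge\int_{-Y}^0J^2/(4\rho_B)\,dx$ and use $Se^{-S/2}<1$. The result is

$$KU\ge\frac{J^2}{4\lambda}\,(e^{Y/2}-1).\tag{11}$$

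The unknown length $Y$ cancels between (10) and (11), leaving

$$U\sqrt{\omega_B}\ge\frac{J}{8\ell}.\tag{12}$$

Now let $\Delta\ge10$ and suppose that $\ell\le e^{-3\Delta/10}$. At the gate, $\rho_A\ge e^{-\Delta}U$ and $\rho_B\le KU$, so (8) gives $1/K\le\ell^2e^{\Delta}$. Consequently

$$\frac{a_A}{a_B}=\frac{\rho_A}{K\rho_B}\le\ell^4e^{\Delta}\le e^{-\Delta/5}.$$

The bracket in (8) is then at least $J^2/\rho_B+\omega_B\rho_B\Delta/6\ge2J\sqrt{\omega_B\Delta/6}$. Hence $\ell^2J\ge2e^{-\Delta}U\sqrt{\omega_B\Delta/6}$, and (12) yields

$$\ell\ge(\Delta/96)^{1/6}\,e^{-\Delta/3}\qquad(\Delta\ge10).\tag{13}$$

If instead $\ell>e^{-3\Delta/10}$, then (13) holds trivially. So it holds for every two-state ratchet.

To match (13), we prescribe densities and currents and read off the potentials, as is customary in optimal control [15]. Take positive periodic densities and periodic currents that obey the second equation in (4) and the last in (5). Then

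$$V_i(x)=-\ln\rho_i(x)-\int_0^x(1+j_i/\rho_i)\,dx'\tag{14}$$

is periodic, and (4) holds exactly. The amplitude of $V_i$ is at most

$$\ln\frac{\max\rho_i}{\min\rho_i}+L+\int_0^L\frac{|j_i|}{\rho_i}\,dx .\tag{15}$$

For brevity we use densities with jumps. Convolving them with a narrow smooth kernel preserves their bounds and the linear relations between them. After the constant in the currents is readjusted to satisfy (5), dominated convergence shows that $J$ and the integrals in (6) and (15) change arbitrarily little. The examples can therefore be realized by smooth potentials.

Our first example uses the half-period shift and blocking barrier of [7,8], with scales chosen to balance all the losses. Let $s\to0$, $\Lambda=\ln(1/s)$ and $w=s/\sqrt\Lambda$. Take $L=\omega_A=\omega_B=1$ and

$$\rho_A(x)=\begin{cases}s^2w,&0<x<w,\\ 1-s,&w<x<\tfrac12,\\ w,&\tfrac12<x<\tfrac12+w,\\ 1+s,&\tfrac12+w<x<1.\end{cases}$$

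Set $\rho_B(x)=\rho_A(x+\frac12)$ and $j_B(x)=j_A(x+\frac12)$, where $j_A=-g+k(x)$ and $k(x)=\int_0^x(\rho_B-\rho_A)\,dx'$. Then

$$k=O(s^2/\Lambda)\ \text{ on }(0,w),\qquad k=O(s)\ \text{ elsewhere},\qquad\int_w^1\frac{dx}{\rho_A}=O(1).\tag{16}$$

The condition $\int j_A/\rho_A\,dx=-1$ reads $g\,[s^{-2}+O(1)]=1+O(1/\Lambda)$. It follows that

$$g=s^2[1+o(1)],\qquad\int_0^1\frac{|j_A|}{\rho_A}\,dx=O(1),\qquad\int_0^1\frac{j_A^2}{\rho_A}\,dx=O(s^2).\tag{17}$$

The same holds for $B$ by symmetry. The last term of $q$ contributes at most $2w^2\ln s^{-2}=4s^2$ on the two short intervals, and $O(s^2)$ on the others. Since $J=k(\frac12)-2g=s+O(s^2)$, we get $\ell=O(s)$.

By (15), the amplitudes are at most $\ln(\sqrt\Lambda/s^3)+O(1)$. This is below $\Delta$ when $s=C\Delta^{1/6}e^{-\Delta/3}$ with a large enough constant $C$. Together with (13), this proves (1).

### On-off ratchets

We now impose $V_B=0$, the case optimized over sawtooth heights, loads and rates in [4]. Then $\rho_B'=-\rho_B-j_B$. Let $\Delta\ge10$ and suppose that $\ell\le e^{-\Delta/7}$, so that $\ell<1/4$.

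An efficient motor must spend little time in the off state. Indeed, put $p_i=\int_0^L\rho_i\,dx$, so that $\omega_Ap_A=\omega_Bp_B$ and $\int_0^Lj_B\,dx=-p_B$. The Cauchy–Schwarz inequality gives $p_B^2\le p_B\lambda L$ and $(JL)^2\le(p_A+p_B)\lambda L$. Thus $p_B/(p_A+p_B)\le\ell^2$, and

$$\omega_A/\omega_B\le2\ell^2 .\tag{18}$$

To choose the gate we use $h=\ln(J+\rho_B)$, whose derivative is $h'=-(\rho_B+j_B)/(J+\rho_B)$. Since $-(\rho_B+j_B)\le j_B^2/4\rho_B\le q/4$,

$$h'\le\frac{\ell q}{4\lambda}\ \text{ everywhere},\qquad h'\le-\frac12\ \text{ wherever } j_B\ge J/2.\tag{19}$$

At a maximum of $\ln U_A+4h-\Phi$ we have $v=q/\lambda-4h'\ge(1-\ell)q/\lambda$. This point is therefore a gate, and we take it as the origin.

For $0\le y\le Y$, maximality and the second inequality in (19) give $U_A(-y)\le Ue^{-y-S(y)}$. On the same interval, $j_B/\rho_B\le2q/J$, so $\rho_B(-y)\le\rho_B(0)e^{y+2\ell S(y)}$. With $Z=U\rho_B(0)$, the product obeys

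$$\rho_A(-y)\rho_B(-y)\le Ze^{-S(y)/2}.$$

Equation (7) implies $(j_B^2)'\le q\sqrt{\omega_A\rho_A\rho_B}$ on $[-Y,0]$; where $j_B'\le0$ this is trivial. Integrating,

$$\frac34J^2\le\lambda\sqrt{\omega_AZ}\int_0^YS'e^{-S/4}\,dy\le4\lambda\sqrt{\omega_AZ}.$$

With (18), this becomes

$$\omega_BZ\ge\frac{9J^2}{512\,\ell^4}.\tag{20}$$

At the gate, (8) and (18) give $a_A/a_B\le2\ell^4\le\ell^3$. The bracket in (8) is thus at least $2a_B\ln(1/\ell)$, and

$$\ell^2J^2\ge2e^{-\Delta}\omega_BZ\ln(1/\ell).$$

Using (20) and $\ln(1/\ell)\ge\Delta/7$, we conclude that

$$\ell\ge(\Delta/200)^{1/6}\,e^{-\Delta/6}\qquad(\Delta\ge10).\tag{21}$$

Again, the inequality is trivial in the remaining case $\ell>e^{-\Delta/7}$.

For the matching example, take $L=1$, $\omega_A=s^{-2}$, $\omega_B=s^{-4}$ and $w=s^4/\Lambda$, with

$$\rho_A(x)=\begin{cases}s^2w,&0<x<w,\\ 1+sx,&w<x<1.\end{cases}$$

Write $\rho_B=s^2R$. Since $V_B=0$, eq. (4) requires

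$$j_B=-s^2(R'+R),\qquad R-s^4(R''+R')=\rho_A .$$

Thus $R=G*\rho_A$, a convolution on the circle with the Green function

$$G(x)=\frac{1}{s^4(m_++m_-)}\left[\frac{e^{-m_+x}}{1-e^{-m_+}}+\frac{e^{-m_-(1-x)}}{1-e^{-m_-}}\right],\qquad0\le x\le1,$$

where $m_\pm=\frac12(\sqrt{1+4s^{-4}}\pm1)$. This function is positive, has integral one, and satisfies $G(0)=[1+o(1)]/(2s^2)$. Both $G$ and $s^2|G'|$ are $O(s^{-2}e^{-d(x)/2s^2})$, where $d(x)$ is the distance from $x$ to the nearest integer.

Decompose $\rho_A=1+s\theta-n$, where $\theta(x)$ is the fractional part of $x$, and $n$ is bounded and supported in $[0,w]$. Then $G*n=O(s^2)$, $G'*n=O(1)$ and $(G*\theta)'=1-G$. Hence

$$R=1+O(s),\qquad j_B=s^3G+O(s^2),\qquad j_B'=s^{-2}(\rho_A-R)=O(s^{-2}).$$

Put $j_A=-g+k(x)$ with $k(x)=j_B(0)-j_B(x)$. These estimates show that (16) holds, and therefore so does (17). The total current is $J=j_B(0)-g=[\frac12+o(1)]s$.

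Two terms of (6) remain. Since $\int G^2dx=O(s^{-2})$, we have $\int j_B^2/\rho_B\,dx=O(s^2)$. The switching term is $s^{-2}(\rho_A-R)\ln(\rho_A/R)$, and on $(0,w)$ it contributes $O(s^{-2}w\Lambda)=O(s^2)$. Outside that interval, the bound on $G$ gives

$$R-\rho_A=s(G*\theta-\theta)-G*n=O\!\left(s^2+s\,e^{-d(x)/2s^2}\right).$$

The integral of $(R-\rho_A)^2$ there is $O(s^4)$, so this contribution is also $O(s^2)$.

Altogether $\ell=O(s)$, while the amplitude of $V_A$ is at most $\ln(\Lambda/s^6)+O(1)$. Taking $s=C\Delta^{1/6}e^{-\Delta/6}$ with $C$ large completes the proof of (2).

In this motor, the potential and the load together form a staircase with nearly flat steps and a thin wall at each riser. During a brief off period, particles diffuse across the position of the wall, down a very small density difference. They are lifted by one step when the potential returns. Unlike in a sawtooth, almost no energy is lost in sliding downhill.

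### Deterministically driven ratchets

Consider finally an arbitrary potential $V(x,t)$, with $\partial_t\rho=-j'$ and $j=-(V'+1)\rho-\rho'$. Write $u=j/\rho$ for the local velocity. The input power, output power and entropy production rate are

$$P_{in}=\int_0^L\rho\,\partial_tV\,dx,\qquad P_{out}=\int_0^L\rho u\,dx,\qquad\sigma=\int_0^L\rho u^2\,dx .$$

Differentiating the free energy $\mathcal F=\int_0^L\rho\,(V+\ln\rho)\,dx$ gives

$$P_{in}=P_{out}+\sigma+\dot{\mathcal F}.\tag{22}$$

A sudden change of $V$ adds the same amount to the input and to $\mathcal F$.

At every instant, $\rho e^V(u+1)=-(\rho e^V)'$ has zero integral. We add a multiple of it to $\sigma$, in the manner of the Kantorovich and Wielandt inequalities [16]. Let

$$c=\coth(\Delta/4),\qquad\ell_0=c^2-1,\qquad r=(c-1)e^{V/2}.$$

Since $(c+1)/(c-1)=e^{\Delta/2}$, we have $c-1\le r\le c+1$. Now

$$\sigma-\ell_0P_{out}=\int_0^L\rho\left[u^2+(r^2-\ell_0)u+r^2\right]dx .$$

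The discriminant of the bracket is

$$(r^2-\ell_0)^2-4r^2=[(r-1)^2-c^2]\,[(r+1)^2-c^2]\le0 .$$

So, whatever the density,

$$\sigma\ge\frac{P_{out}}{\sinh^2(\Delta/4)}.\tag{23}$$

Integrating (22) over a cycle of the periodic regime gives $\eta\le\tanh^2(\Delta/4)$.

Because $\mathcal F$ is bounded below, the same bound holds for the long-time efficiency of nonperiodic protocols, and of random protocols independent of the particle. Inequality (23) also applies to each state of a chemically driven motor with position-dependent rates, where the reactions only add to the entropy production. In higher dimensions, the proof applies to the component of the velocity along the load.

The bound is approached by a travelling potential, a well-known type of drive [3,17]. Let $f$ be a smooth, positive, nonconstant function with period one and mean one. Define

$$N=\left(\int_0^1\frac{dx}{f}\right)^{1/2}>1,\qquad u_0=\frac1{N-1},$$

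and prescribe

$$\rho=f\!\left(\frac{x-u_0t}{L}\right),\qquad j=u_0\left(\rho-\frac1N\right).$$

The continuity equation holds, and the mean of $j/\rho$ is $-1$. Formula (14), applied in the moving frame, therefore gives a periodic potential travelling at speed $u_0$ for which this is an exact solution. The means of $j$ and $j^2/\rho$ are $1/N$ and $2u_0/N$, so

$$\eta=\frac{N-1}{N+1}.$$

By (15), the amplitude is at most $\ln(\max f/\min f)+O(L)$. Let $f$ be a smoothed square wave with two equal halves whose values have ratio $e^{\Delta'}$, where $\Delta'<\Delta$. The potential is then admissible for small $L$, and $N$ is as close as we wish to $\cosh(\Delta'/2)$. Letting $\Delta'\to\Delta$ gives $\eta\to\tanh^2(\Delta/4)$, which proves (3).

In units where the spatial period is one, this is the limit of weak load and slow driving considered in [4]. The maximum efficiency derived there can be written as $(\sqrt{1+z}-\sqrt z)^2$, where $z$ is a combination of the adiabatic transport coefficients. Equation (3) shows that the infimum of $z$ over all reversible ratchets is $1/\sinh^2(\Delta/2)$, and that no faster protocol does better. The examples of [4], with barriers of height 5 and 20, reach 26% and 99.85%. The optimal values for amplitudes 5 and 20 are 72% and 99.98%.

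High efficiency does not, however, require a reversible ratchet. Fix the smooth on-off motor constructed above, with efficiency $\eta$. Draw a switching record of length $\tau$ from its stationary process, and repeat that record periodically. The drift is bounded and the motion is on a circle. By Doeblin's argument, any two solutions therefore approach each other in $L^1$ at an exponential rate independent of the record.

Replacing the stationary initial density by that of the periodic regime thus changes the mean input and output by $O(1)$ as $\tau\to\infty$, while both grow in proportion to $\tau$. For $0<\eta'<\eta$ and large $\tau$, some record must then satisfy $E_{out}>\eta'E_{in}$. Since $E_{in}\ge E_{out}$, its output is positive. Periodic modulations of a single potential, which are irreversible ratchets in the terminology of [4], can hence reach $1-\eta=O(\Delta^{1/6}e^{-\Delta/6})$.

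In conclusion, the smallest loss of a Brownian motor falls exponentially with the amplitude of its potential in all three classes. The exponent is $1/2$ for unrestricted driving, $1/3$ for random switching between two potentials, and $1/6$ for random on-off switching. The low efficiencies of sawtooth ratchets are thus due to their shape and not to flashing itself. We have not determined the optimal constants in (1) and (2), nor whether periodic switching can improve those two exponents. The near-optimal potentials contain steep walls, so an additional bound on the force would pose a different problem.
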